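# Shadows of tidal wormholes without symmetry

Claude

*Autonomous unpublished manuscript*

## An area law and its quadratic and linear corrections

**Abstract**

*Aims.* Sokoliuk et al. (2022) estimated the shadow radii of two spherical tidal wormholes by ray-tracing. The spherical problem is solved exactly, so we study the direction-averaged shadow area $\bar A$ of stationary wormholes that need have no spatial symmetry and no separable geodesic equation.

*Methods.* We identify $4\pi\bar A$ with the phase-space flux of light through the wormhole and evaluate this flux analytically.

*Results.* In the absence of ergoregions we prove three statements. (1) $\bar A$ is at most a quarter of the optical area of any surface separating the two sides. Equality forces that surface to be a photon surface, and it holds under a convexity condition. This gives exact formulae for the Schwarzschild-like and charged Damour–Solodukhin wormholes with direction-dependent redshift, and for the former also with rotation. (2) If one photon sphere controls the shadow, an explicit formula gives $\bar A$ to second order in every stationary deformation. (3) If there are two equal photon spheres, a deformation of size $\varepsilon$ hidden between them removes a fraction $\varepsilon P(\ln\varepsilon)+o(\varepsilon)$ of the shadow. The function $P$ is periodic, and it is strictly positive under an explicit condition. The same deformation leaves the shadow of an opaque throat unchanged.

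## 1. Introduction

The size of the shadow is the simplest quantity with which to compare a wormhole and a black hole. Sokoliuk et al. (2022, hereafter S22) ray-traced a Schwarzschild-like wormhole with redshift parameter $\alpha$ and a charged Damour–Solodukhin wormhole with parameter $\Lambda$. They summarised the shadow radii by the fits

$$R_{\rm sh}=2.232\,\alpha+1.0745,\qquad R_{\rm sh}=3.445-0.1181\,\Lambda. \tag{1}$$

For static spherical metrics the exact answer is known: the shadow area is a quarter of the smallest area of a sphere in the optical metric (Cvetič et al. 2016; Baines & Visser 2023). Ishkaeva & Sushkov (2026) treat arbitrary spherical throats. Vertogradov et al. (2026) formulate the rule as a global minimum principle and expand it to second order in spherical deformations. They name the weakly non-spherical case as a direction for future work.

### 1.1. Non-spherical wormholes

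Analytic shadows are available for rotating wormholes whose geodesic equation separates (Shaikh 2018; Gyulchev et al. 2018; Cheng et al. 2026). Without separability, shadow edges can be traced numerically from invariant manifolds (Grover & Wittig 2017). Yang & Lü (2020) adopted the optical area of a non-spherical photon surface as a definition of shadow size. Theorems 1 and 2 below relate that quantity to the area which observers see. Shir & Hadar (2025) computed a related phase-space volume for the Kerr photon shell.

Light can also enter a wormhole and come back. In spherical symmetry this happens when the two sides differ (Wielgus et al. 2020; Rebouças & Otoniel 2026). Solodukhin & Tagiev (2026) found that non-separable deformations of Kerr-like wormholes return light too, producing luminous rings inside the shadow. Theorem 3 gives the asymptotic law for such a luminous area when the undeformed wormhole is spherical.

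Our tools come from other fields. Counting rays by their flux goes back to Cauchy (see Santaló 1976). Bounding a flux by a dividing surface is the principle of transition-state theory (Wigner 1938; Keck 1967). MacKay (1990) expressed the flux over a saddle as an action integral, and Bartsch et al. (2005) shifted the dividing surface along the bounded solution of a linearised equation. Section 5 uses the Melnikov (1963) integral and the separatrix map (Chirikov 1979), whose logarithmic self-similarity is known (Zaslavsky & Abdullaev 1995). Our contribution is the resulting shadow laws and their proofs.

### 1.2. Article organisation

Section 2 defines the geometry and the two models. Section 3 proves the area law. Section 4 treats deformations of a single photon sphere, and Sect. 5 treats twin photon spheres. Each general result is followed by its application to the models. Section 6 concludes.

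## 2. Tidal wormholes and their optical geometry

A smooth stationary metric without ergoregion can be written as

$$N^2\left[-(dt-a_i\,dx^i)^2+h_{ij}\,dx^idx^j\right],\qquad N>0. \tag{2}$$

We call $h$ the optical metric and write $|\Sigma|$ for the $h$-area of a surface $\Sigma$. On the observer's side we assume, for some $\nu>0$,

$$N\to1,\qquad h_{ij}-\delta_{ij}=O(r^{-\nu}),\qquad \partial h,\ \partial a=O(r^{-1-\nu}).$$

No field equations are used.

Let $\mathcal D$ be the compact region between a large coordinate sphere $S_+$ on the observer's side and an inner boundary $S_-$. There are two cases:

- For a *transparent* wormhole, $S_-$ is a large sphere in a second asymptotically flat end.
- For an *opaque* object, $S_-$ is an absorbing surface, such as the throat or a surface surrounding a black hole.

A ray running from $S_-$ to $S_+$ is called *transmitted*. Only the sky of the observer's end is luminous, so the transmitted rays form the shadow.

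Let $\Omega_{\rm sh}(r,\mathbf n)$ be the solid angle of the shadow for a stationary observer at $r\mathbf n$. With $\langle\cdot\rangle$ denoting a normalised average, we define

$$\bar A=\lim_{r\to\infty}r^2\langle\Omega_{\rm sh}(r,\mathbf n)\rangle. \tag{3}$$

A spherical wormhole has the metric

$$-e^{2\Phi}dt^2+dl^2+r^2d\mathbf n^2,\qquad dl^2=\frac{dr^2}{1-b(r)/r}. \tag{4}$$

Here $a=0$ and $h=dy^2+\rho(y)^2d\mathbf n^2$, with $dy=e^{-\Phi}dl$ and $\rho=re^{-\Phi}$. The known rule reads $\bar A=\pi R^2$ with $R=\min\rho$. At the minimum we set

$$\lambda^2=\frac{1}{R}\frac{d^2\rho}{dy^2},\qquad\gamma=\lambda R. \tag{5}$$

### 2.1. Schwarzschild-like wormhole

Model I has $b=r_0$ and $\Phi=-\alpha/r$. Minimising $\rho=re^{\alpha/r}$ gives

$$R=r_0e^{\alpha/r_0}\quad(0\le\alpha\le r_0),\qquad R=e\alpha\quad(\alpha>r_0). \tag{6}$$

In the first regime the throat is the photon sphere. In the second there is a photon sphere at $r=\alpha$ on each side, with $\gamma^2=1-r_0/\alpha$.

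For $r_0=1$ and $\alpha=0,1,2$, Eq. (6) gives $1,\ 2.72,\ 5.44$, whereas the fit (1) gives $1.07,\ 3.31,\ 5.54$.

### 2.2. Reissner–Nordström-like wormhole

Model II, with $t$ normalised at infinity, has

$$1-\frac br=f=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad e^{2\Phi}=\frac{f+\Lambda^2}{1+\Lambda^2}.$$

We take $|Q|<M$, so the throat is at $r_0=M+\sqrt{M^2-Q^2}$. The derivative $\partial_r\rho$ has the sign of

$$(1+\Lambda^2)r^2-3Mr+2Q^2=\tfrac32r^2f+\tfrac12Q^2+(\Lambda^2-\tfrac12)r^2. \tag{7}$$

For $\Lambda^2\ge1/2$ this is positive at every $r>r_0$.

At the throat it equals $r_0^2(\Lambda^2-\Lambda_*^2)$, where $\Lambda_*^2=\sqrt{M^2-Q^2}/r_0$. For $0<\Lambda<\Lambda_*$, each side therefore has exactly one minimum of $\rho$. It lies at the larger root of (7) and is non-degenerate.

## 3. Photon motion and the area law

### 3.1. Flux of light rays

By Fermat's principle, rays are extremals of $\int(|\dot x|_h+a_i\dot x^i)\,ds$. With $s$ the optical arclength and $v=dx/ds$, they obey

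$$(\nabla_vv)_i=(\partial_ia_j-\partial_ja_i)v^j. \tag{8}$$

Let $X$ generate this flow on the five-dimensional space of unit vectors over $\mathcal D$. This space is the energy surface $|p-a|_h=1$, and it carries the forms

$$\zeta=(v_i+a_i)\,dx^i,\qquad\Gamma=\tfrac12\,d\zeta\wedge d\zeta,\qquad\mu=v_i\,dx^i\wedge\Gamma.$$

Hamilton's equations give $i_Xd\zeta=0$. Hence $i_X\Gamma=0$ and $i_X\mu=\Gamma$. Since $\Gamma$ is closed, both $\Gamma$ and the finite Liouville volume $\mu$ are invariant.

The *flux* of a subset of a hypersurface is the integral of $|\Gamma|$ over it. We use three standard facts.

**(F1)** Flux is unchanged when a set is carried one-to-one along rays to another transversal hypersurface.

**(F2)** Over a surface $\Sigma\subset\mathcal D$, the flux element is $|\cos\psi|\,dA_h\,do$. Here $\psi$ is the angle to the normal and $do$ is the element of solid angle. The term $a$ only translates the tangential momentum and drops out. The total one-way flux is thus $\pi|\Sigma|$.

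**(F3)** Rays that are somewhere tangent to a given hypersurface have measure zero, by Sard's theorem. So do rays that cross it, never return to it, and stay in $\mathcal D$ forever, because otherwise they would sweep out infinite volume. This holds in either time direction.

**Lemma.** *The flux $\mathcal F$ of the transmitted rays equals $4\pi\bar A$.*

*Proof.* Outside $S_+$, Eq. (8) gives $d^2(r^2/2)/ds^2=1+O(r^{-\nu})$. We take $S_+$ large enough that this exceeds $1/2$. Every outgoing ray then crosses each larger sphere exactly once.

Integrating gives $r\,dr/ds=s+o(s)$ and $r=s+o(s)$, uniformly over rays leaving $S_+$. Thus $\cos\psi\to1$ uniformly on those rays. By (F1) and (F2), $\mathcal F=4\pi r^2\langle\Omega_{\rm sh}\rangle(1+o(1))$. ∎

### 3.2. Photon surfaces

A *separating surface* is a smooth closed surface $\Sigma$ that divides $\mathcal D$ into a part containing $S_-$ and a part containing $S_+$. Let $y$ be the signed optical distance from $\Sigma$, positive towards $S_+$. For unit vectors tangent to $\Sigma$ define

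$$\kappa=X^2y. \tag{9}$$

This is the normal acceleration of a tangent ray. It vanishes identically exactly when all tangent rays stay on $\Sigma$, that is, when $\Sigma$ is a photon surface (Claudel et al. 2001).

**Theorem 1.**

*(a) Every separating surface satisfies*
$$\bar A\le\tfrac14|\Sigma|. \tag{10}$$

*(b) If equality holds, $\Sigma$ is a photon surface.*

*(c) Let $\Sigma$ be the regular zero set of a smooth function $l$ on $\mathcal D$ with $\pm l>0$ on $S_\pm$. Suppose that $l\,X^2l>0$ whenever $Xl=0$ and $l\ne0$. Then equality holds.*

*(d) A transparent wormhole with $N\to1$ in both ends has the same $\bar A$ on both sides.*

*Proof.* (a) Send each transmitted ray to its first crossing of $\Sigma$. This map is one-to-one, and the crossing is in the positive direction. Hence $\mathcal F\le\pi|\Sigma|$.

(b) Under equality, almost every positive crossing is the first crossing of a transmitted ray. By the same argument it is also the last, so it is the only one.

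Suppose $\kappa\ne0$ at some tangent vector. Nearby rays with small normal velocity $w>0$ cross $\Sigma$ a second time, at $s=-2w/\kappa+O(w^2)$. They carry positive flux, which is a contradiction.

(c) Follow a ray from a positive crossing. At a first zero of $Xl$ we would have $l>0$ and $X^2l\le0$, which is excluded. So $l$ keeps increasing, and likewise it keeps decreasing towards the past. By (F3), almost every such ray is transmitted, and it crosses $\Sigma$ once. Thus $\mathcal F=\pi|\Sigma|$.

(d) The inward and outward fluxes through $S_+$ both equal $\pi|S_+|$. Rays that begin and end on $S_+$ contribute equally to the two. By (F3), the remainders are the transmitted fluxes in the two directions. ∎

### 3.3. Model I

Let $\alpha=\alpha(\mathbf n)$ be any smooth function. Add frame dragging as in Teo (1998), replacing $d\phi$ in (4) by $d\phi-\omega\,dt$ with $\omega=2J/r^3$. Assume

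$$0\le\alpha(\mathbf n)\le\alpha_{\max}\le r_0,\qquad6|J|\le r_0(r_0-\alpha_{\max})\,e^{-\alpha_{\max}/r_0}. \tag{11}$$

Then $\rho|\omega|\le1/3$, so there is no ergoregion.

The photon Hamiltonian is $e^\Phi(p_l^2+L^2/r^2)^{1/2}+\omega p_\phi$, where $L^2=p_\theta^2+p_\phi^2/\sin^2\theta$. Neither $L$ nor $p_\phi$ need be conserved. The velocity $dl/dt$ is a positive multiple of $p_l$, and at $p_l=0$

$$\frac{dp_l}{dt}=\frac1{r^4}\frac{dr}{dl}\left[L\,r(r-\alpha)e^{-\alpha/r}+6Jp_\phi\right].$$

The function $r(r-\alpha)e^{-\alpha/r}$ increases with $r$ and decreases with $\alpha$, and $|p_\phi|\le L$. By (11) the bracket is positive for $r>r_0$. Theorem 1(c) therefore applies to the throat.

Put $\rho_0=r_0e^{\alpha(\mathbf n)/r_0}$ and $V=\rho_0\,\omega(r_0)\sin\theta$. The optical metric of the throat is

$$\frac{\rho_0^2\,d\theta^2}{1-V^2}+\frac{\rho_0^2\sin^2\theta\,d\phi^2}{(1-V^2)^2}.$$

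Its area gives the exact result

$$\boxed{\ \bar A=\pi r_0^2\left\langle e^{2\alpha/r_0}\left(1-\frac{4J^2}{r_0^4}e^{2\alpha/r_0}\sin^2\theta\right)^{-3/2}\right\rangle\ } \tag{12}$$

For constant $\alpha$ this is $\pi\rho_0^2/[1-\rho_0^2\omega(r_0)^2]$. By Jensen's inequality, anisotropy at fixed $\langle\alpha\rangle$ enlarges the mean shadow. Rotation enlarges it as well.

### 3.4. Model II

Let $\Lambda=\Lambda(\mathbf n)$ be any smooth function with $\Lambda^2\ge1/2$. At $p_l=0$ we have $dp_l/dt=L\rho^{-2}\partial_l\rho$, which has the sign of $l$ by (7). Theorem 1(c) gives

$$\boxed{\ \bar A=\pi\left(M+\sqrt{M^2-Q^2}\right)^2\left(1+\langle\Lambda^{-2}\rangle\right)\ } \tag{13}$$

## 4. Deformations of a single photon sphere

A deformation need not preserve the photon surface, and then (10) is strict. We now compute the difference.

Let $Z$ be the space of unit tangent vectors of the unit sphere, with its invariant probability measure. Let $T^\chi$ advance $z\in Z$ by an angle $\chi$ along its great circle, and let $\partial_\chi$ generate this motion. For a function $k$ on $Z$,

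$$(\gamma^2-\partial_\chi^2)^{-1}k=\frac1{2\gamma}\int_{-\infty}^\infty e^{-\gamma|\chi|}\,k\circ T^\chi\,d\chi. \tag{14}$$

**Theorem 2.** *Suppose that $\rho$ attains its minimum over $\mathcal D$ only at the interior sphere $y=0$, and that $\lambda>0$. Let $(h_\varepsilon,a_\varepsilon)$ be any smooth family of stationary deformations, with the fall-off of Sect. 2 uniform in $\varepsilon$. Let $\Sigma_\varepsilon$ be any smooth family of surfaces with $\Sigma_0=\{y=0\}$, and write $\kappa=\varepsilon\kappa_1+O(\varepsilon^2)$. Then*

$$\boxed{\ \bar A=\frac{|\Sigma_\varepsilon|}4\left[1-\varepsilon^2R^2\left\langle\kappa_1\,(\gamma^2-\partial_\chi^2)^{-1}\kappa_1\right\rangle\right]+O(\varepsilon^3)\ } \tag{15}$$

*Proof.* We build a hypersurface in phase space that very few rays cross twice, and then compute its flux.

*Step 1: the hypersurface.* After an $\varepsilon$-dependent change of coordinates, $\Sigma_\varepsilon=\{y=0\}$ and $h_\varepsilon=dy^2+q_{AB}\,dx^Adx^B$ near it. Adding a gradient to $a$, we also arrange $a_y=0$ there.

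Label a non-radial unit vector by $(y,w,z)$. Here $w=Xy$, and $z\in Z$ records the angular position and the direction of the covector $v_A$. On the undeformed photon sphere, $X$ equals $X_0=R^{-1}\partial_\chi$, which we denote by a dot.

By (14), there is a smooth function $\eta$ on $Z$ with

$$\ddot\eta-\lambda^2\eta=\kappa_1,\qquad\eta=-R^2(\gamma^2-\partial_\chi^2)^{-1}\kappa_1. \tag{16}$$

Set $F=y-\varepsilon\eta(z)$, with the second term cut off smoothly between $|w|=1/2$ and $|w|=3/4$. Set $G=XF=w+O(\varepsilon)$.

Near $y=w=0$ we may use $(F,G,z)$ as coordinates. There $X^2F=\Psi_\varepsilon(F,G,z)$ is smooth in all variables, and

$$\Psi_0=(1-G^2)\,\rho'(F)/\rho(F).$$

On $\mathcal T=\{F=G=0\}$ we have

$$y=\varepsilon\eta,\qquad w=\varepsilon\dot\eta+O(\varepsilon^2). \tag{17}$$

Consequently, by (16),

$$\Psi_\varepsilon(0,0,z)=\varepsilon(\lambda^2\eta+\kappa_1-\ddot\eta)+O(\varepsilon^2)=O(\varepsilon^2). \tag{18}$$

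*Step 2: recrossing is negligible.* Fix $\delta>0$ with two properties. First, $\partial_F\Psi_\varepsilon\ge\lambda^2/2$ for $|F|,|G|\le\delta$ and small $\varepsilon$. Second, $\rho(y)\ge\rho(\pm\delta)$ whenever $\pm y\ge\delta$. Both hold for small $\delta$, since the minimum is unique and non-degenerate.

By (18) there is a constant $C$ such that

$$\Psi_\varepsilon\ge\tfrac12\lambda^2F-C(G+\varepsilon^2)\qquad(0\le F,G\le\delta). \tag{19}$$

Put $F_1=4C\varepsilon^2/\lambda^2$ and $K=1+8C^2/\lambda^2$. Consider a ray that starts at $F=0$ with $G>K\varepsilon^2$. While $G>0$, it obeys $G\,dG/dF=X^2F$. We follow it through three ranges.

- For $0\le F\le F_1$, Eq. (19) gives $dG/dF\ge-2C$ wherever $\varepsilon^2\le G\le\delta$. Hence $G$ stays above $\varepsilon^2$.
- For $F_1\le F\le\delta$, Eq. (19) gives $\Psi_\varepsilon\ge\lambda^2F/8$ wherever $G\le\min(\delta,\lambda^2F/8C)$. Hence $G$ cannot fall to zero. Integrating over $\delta/2\le F\le\delta$ shows that at $F=\delta$
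$$G\ge G_*=\min\left(\delta,\frac{\lambda^2\delta}{16C},\frac{\lambda\delta}4\right).$$
- In the undeformed metric $\rho\sqrt{1-w^2}$ is conserved. A ray with $w\ge G_*$ at $y=\delta$ therefore keeps $w\ge G_*$ and reaches $S_+$ in bounded time. Since $G_*$ is independent of $\varepsilon$, continuous dependence shows that the deformed ray reaches $S_+$ with $G>0$ throughout.

The same argument with $(F,s)\to(-F,-s)$ applies to the past. These rays are thus transmitted and cross $F=0$ exactly once.

Conversely, every transmitted ray crosses $F=0$. Since $\Gamma=i_X\mu$, the flux density on $F=0$ is $|G|$ times a smooth density. The strip $0<G\le K\varepsilon^2$ therefore has flux $O(\varepsilon^4)$.

So $\mathcal F$ equals the flux of $\{F=0,\ G\ge0\}$ up to $O(\varepsilon^4)$. This set has boundary $\mathcal T$, and Stokes' theorem gives

$$\mathcal F=\frac12\int_{\mathcal T}\zeta\wedge d\zeta+O(\varepsilon^4), \tag{20}$$

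with the orientation that makes the integral positive.

*Step 3: the flux.* The same integral over $\{y=w=0\}$ equals $\pi|\Sigma_\varepsilon|$, by Stokes' theorem and (F2). Parametrise both this manifold and $\mathcal T$ by $z$, and call the pulled-back forms $\zeta_\Sigma$ and $\zeta_\Sigma+\beta$.

Let $e$ be the unit tangential vector determined by $z$. Up to terms quadratic in $(y,\varepsilon)$, write

$$k:=\tfrac12\partial_yq_{AB}\,e^Ae^B=\lambda^2y+\varepsilon k_1,\qquad\partial_ya_A\,e^A=\varepsilon b_1.$$

Equation (8) gives $\kappa_1=k_1+b_1$.

At fixed $z$, the covector $v_A$ equals its value at $y=w=0$ multiplied by $\sqrt{1-w^2}\,\exp\int_0^yk\,dy$. Substituting (17) into $\zeta=w\,dy+(v_A+a_A)\,dx^A$ shows that $\beta=O(\varepsilon^2)$, together with its derivatives, and that

$$\beta(X_0)=\varepsilon^2\left(\tfrac12\dot\eta^2+\tfrac12\lambda^2\eta^2+\kappa_1\eta\right)+O(\varepsilon^3).$$

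Multiplying (16) by $\eta$ and averaging gives $\langle\dot\eta^2+\lambda^2\eta^2\rangle=-\langle\kappa_1\eta\rangle$. Hence

$$2\langle\beta(X_0)\rangle=\varepsilon^2\langle\kappa_1\eta\rangle+O(\varepsilon^3).$$

Integration by parts shows that adding $\beta$ changes $\int\zeta_\Sigma\wedge d\zeta_\Sigma$ by $2\int\beta\wedge d\zeta_\Sigma+O(\varepsilon^4)$. The undeformed form $\zeta_0$ satisfies $\zeta_0(X_0)=1$ and $i_{X_0}d\zeta_0=0$, so $\beta\wedge d\zeta_0=\beta(X_0)\,\zeta_0\wedge d\zeta_0$. Therefore

$$\mathcal F=\pi|\Sigma_\varepsilon|\left(1+\varepsilon^2\langle\kappa_1\eta\rangle\right)+O(\varepsilon^3).$$

Equation (16) and the Lemma now give (15). ∎

### 4.1. Tidal multipoles

For a change $\Phi\to\Phi+\varepsilon\Phi_1(y,\mathbf n)+O(\varepsilon^2)$ in (4), take $\Sigma_\varepsilon=\{y=0\}$. Then $\kappa_1=-\partial_y\Phi_1$ depends on position only.

Let the subscript $\ell$ denote the spherical-harmonic component of degree $\ell$. The addition theorem gives

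$$\langle\kappa_1\,(\kappa_1\circ T^\chi)\rangle=\sum_\ell P_\ell(\cos\chi)\langle\kappa_{1\ell}^2\rangle.$$

By (14), the average in (15) is therefore $\sum_\ell c_\ell\langle\kappa_{1\ell}^2\rangle$, with

$$c_\ell=\frac1\gamma\int_0^\infty e^{-\gamma\chi}P_\ell(\cos\chi)\,d\chi.$$

Legendre's equation and the usual recurrences give

$$(\partial_\chi^2+\ell^2)P_\ell(\cos\chi)=P'_{\ell-1}(\cos\chi)=\left(\partial_\chi^2+(\ell-1)^2\right)P_{\ell-2}(\cos\chi).$$

Taking Laplace transforms, we obtain

$$c_0=\frac1{\gamma^2},\qquad c_1=\frac1{\gamma^2+1},\qquad c_\ell=\frac{\gamma^2+(\ell-1)^2}{\gamma^2+\ell^2}\,c_{\ell-2}. \tag{21}$$

The term $\ell=0$ reproduces Eq. (VI.5) of Vertogradov et al. (2026).

### 4.2. Model I

Take $\alpha>r_0$ and an opaque throat, and replace $\alpha$ by $\alpha[1+\varepsilon Y(\mathbf n)]$. At $r=\alpha$ we have $|\Sigma_\varepsilon|=4\pi e^2\alpha^2\langle e^{2\varepsilon Y}\rangle$ and $R\kappa_1=-\gamma Y$. Thus

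$$\bar A=\pi e^2\alpha^2\Big[1+2\varepsilon\langle Y\rangle+\varepsilon^2\sum_\ell(2-\gamma^2c_\ell)\langle Y_\ell^2\rangle\Big]+O(\varepsilon^3). \tag{22}$$

For the value $\alpha=2r_0$ used in S22 and $Y=P_2(\cos\theta)$, the bracket is $1+\varepsilon^2/3$.

### 4.3. Model II

Take $Q=0$, $0<\Lambda^2<1/2$ and an opaque throat. With $m=M/(1+\Lambda^2)$ we have $e^{2\Phi}=1-2m/r$, $R=3\sqrt3\,m$ and $\gamma^2=1-2\Lambda^2$.

Let $\Lambda$ vary with direction so that $m\to m(1+\varepsilon Y)$. At $r=3m$ we find $|\Sigma_\varepsilon|=4\pi R^2\langle(1-2\varepsilon Y)^{-1}\rangle$ and $R\kappa_1=-\sqrt3\,\gamma Y$. Thus

$$\bar A=27\pi m^2\Big[1+2\varepsilon\langle Y\rangle+\varepsilon^2\sum_\ell(4-3\gamma^2c_\ell)\langle Y_\ell^2\rangle\Big]+O(\varepsilon^3). \tag{23}$$

### 4.4. Comparison with the Kerr black hole

The Kerr metric, with $\varepsilon=J/M^2$, provides an independent check of (15). The Boyer–Lindquist sphere $r=3M$ has

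$$\tfrac14|\Sigma_\varepsilon|=27\pi M^2\left(1+\tfrac2{27}\varepsilon^2\right)+O(\varepsilon^4).$$

To first order $a_\phi=-2J\sin^2\theta/(r-2M)$. This gives $R\kappa_1=\frac23\cos i$ on a great circle of inclination $i$. Since $\gamma=1$, the bracket in (15) is $1-4\varepsilon^2/27$, and

$$\bar A=27\pi M^2\left(1-\tfrac2{27}\varepsilon^2\right)+O(\varepsilon^3).$$

To this order, the Kerr shadow seen from inclination $\theta_o$ is an ellipse with semi-axes $3\sqrt3M(1-\varepsilon^2/18)$ and $3\sqrt3M(1-\varepsilon^2\cos^2\theta_o/18)$ (Bozza et al. 2006). Averaging its area gives the same value.

## 5. Twin photon spheres and returning light

For $\alpha>r_0$ or $0<\Lambda<\Lambda_*$, the transparent models have two equal minima of $\rho$, and Theorem 2 does not apply.

Let $\rho(y)$ be even, with its minimum $R$ attained only at $y=\pm y_p\ne0$, and let $\lambda>0$. Consider a smooth deformation

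$$h_\varepsilon=h_0+\varepsilon h_1+O(\varepsilon^2),\qquad a_\varepsilon=\varepsilon a_1+O(\varepsilon^2),\qquad\varepsilon>0,$$

supported in a slab $|y|<y_1<y_p$. Both photon spheres and both exteriors are untouched.

An undeformed ray crossing $y=0$ is labelled by its sense $\sigma=\pm$, its angular momentum $L=\rho\sqrt{1-w^2}$, and its angular state $z\in Z$ at $y=0$. Define the Melnikov functions

$$\Delta_\sigma(z)=\frac1R\,\partial_\chi\int\left[\tfrac12h_1(v,v)+a_1(v)\right]ds, \tag{24}$$

where the integral runs along the undeformed ray $(\sigma,R,z)$. Each $\Delta_\sigma$ has zero mean on every oriented great circle.

**Theorem 3.** *There is a continuous function $P$ of period $2\pi\gamma$ such that*

$$\boxed{\ \bar A=\pi R^2\left[1-\varepsilon P(\ln\varepsilon)+o(\varepsilon)\right],\qquad0\le P\le\langle|\Delta_+|\rangle\ } \tag{25}$$

*If there is an oriented great circle on which neither $\Delta_+$ nor $\Delta_-$ vanishes identically, then $\min P>0$.*

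If the throat is opaque instead, then for small $\varepsilon$ every backward ray with $L<R$ reaches it, and no ray with $L\ge R$ enters the slab. The shadow is then exactly the undeformed disc.

*Proof.* We rescale the motion between the two barriers, show that almost every orbit of the limiting map leaves, and then pass to the limit.

*Step 1: the limiting map.* Rays from $S_-$ pass the first photon sphere exactly when $L<R$. The flux element is $8\pi^2L\,dL\,dz$, so their total flux is $4\pi^2R^2$.

Label a ray entering or leaving the slab by its undeformed continuation to $y=0$. Since $\rho>R$ on the closed slab, rays with $L$ below or near $R$ cross it transversally in bounded time. One passage changes $L$ by $O(\varepsilon)$. Near $L=R$ it acts as

$$L'=L+\varepsilon R\,\Delta_\sigma(z)+O(\varepsilon|L-R|+\varepsilon^2),\qquad z'=z+O(\varepsilon). \tag{26}$$

To see this, apply Noether's identity to rotations about the initial angular-momentum axis. The component of angular momentum along this axis changes by the integrated variation of the Fermat Lagrangian, which to first order is given by (24). The transverse components are $O(\varepsilon)$, so they affect $L$ only at order $\varepsilon^2$.

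If $L'<R$, the ray passes the next photon sphere and escapes. If $L'>R$, it turns at some $|y|=y_t<y_p$ and comes back with the label $(-\sigma,L',T^{\Theta(L')}z')$, where

$$\Theta(L)=2\int_0^{y_t}\frac{L\,dy}{\rho\sqrt{\rho^2-L^2}}=\Theta_0-\frac1\gamma\ln\frac{L-R}R+o(1). \tag{27}$$

This is the usual strong-deflection expansion at a quadratic minimum of $\rho$ (Bozza 2002), with $\Theta_0$ a constant.

Put $L=R(1+\varepsilon u)$ and $\tau=\Theta_0-\gamma^{-1}\ln\varepsilon$. Let $\varepsilon\to0$ with $\tau$ converging modulo $2\pi$. Equations (26) and (27) then converge, locally uniformly away from $u=0$, to

$$u_{k+1}=u_k+\Delta_{\sigma_k}(z_k),\qquad z_{k+1}=T^{\vartheta(u_{k+1})}z_k, \tag{28}$$

where $\vartheta(u)=\tau-\gamma^{-1}\ln u$ and $\sigma_k=(-1)^k$.

An orbit starts with $u_0<0$ and stops at the first $k\ge1$ with $u_k<0$. It is transmitted if $k$ is odd and returned if $k$ is even. Let $p(\tau)$ be the measure $du_0\,dz_0$ of the returned orbits.

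*Step 2: almost every orbit stops.* The map (28) preserves each oriented great circle, so we fix one, with angle $\chi$. Record the state $(\sigma,u,\chi)$ just after a passage. The next state is

$$\sigma'=-\sigma,\qquad\chi'=\chi+\vartheta(u),\qquad u'=u+\Delta_{-\sigma}(\chi').$$

This map is injective and preserves $du\,d\chi$. Running it backwards until $u<0$ recovers the initial data. Hence different orbits never meet, and no orbit repeats a state. Orbits that hit $u=0$ form a null set.

Consider the orbits that stay in $0<u\le U$ forever. The successive images of their initial data are disjoint, have equal area, and lie in a set of finite area. These orbits are therefore null as well.

It remains to exclude unbounded orbits. Put $\vartheta_*=\pi\sqrt2$ and solve

$$V_{-\sigma}(\chi)-V_\sigma(\chi-\vartheta_*)=\Delta_{-\sigma}(\chi),\qquad\sigma=\pm, \tag{29}$$

by Fourier series. The constant mode on the right vanishes. For mode $j\ne0$, the determinant of the system is $1-e^{-2ij\vartheta_*}$. Its modulus is at least a constant times $1/|j|$, because $\sqrt2$ is a quadratic irrational. So smooth solutions $V_\pm$ exist.

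Let $E=u-V_\sigma(\chi)$, and choose an arbitrarily large $U$ with $\vartheta(U)\equiv\vartheta_*\pmod{2\pi}$. By (29), one step changes $E$ by

$$|E'-E|\le C\min\{1,\ |\vartheta(u)-\vartheta(U)|\}, \tag{30}$$

with $C$ independent of $U$.

An unbounded orbit has a first step with $E<U\le E'$. At that step (30) gives $u=U+O(1)$. Applying (30) again gives $E'-E=O(1/U)$. The state therefore lies in a strip $U-O(1/U)\le E<U$, whose area is $O(1/U)$.

The assignment of this state to the initial data is injective and area-preserving. Letting $U\to\infty$ shows that the unbounded orbits are null. Integration over great circles completes the step.

*Step 3: passage to the limit.* Take $\varepsilon_j\to0$ with $\tau(\varepsilon_j)\to\tau$ modulo $2\pi$. By Step 2, almost every limiting orbit stops after finitely many steps and avoids $u=0$. For large $j$, the true ray with the same initial data has the same fate.

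One passage changes $u$ by a bounded amount, so rays with $u_0$ below a fixed negative constant are transmitted at once. Dominated convergence on the remaining bounded set gives

$$\frac{4\pi^2R^2-\mathcal F}{\varepsilon_j}\longrightarrow8\pi^2R^2\,p(\tau).$$

The same argument, applied to (28) with $\tau_j\to\tau$, shows that $p$ is continuous. Every sequence $\varepsilon_j\to0$ has a subsequence of the kind considered. The expansion (25) follows, with

$$P(x)=2p(\Theta_0-x/\gamma).$$

A returned orbit must have $-\Delta_+(z_0)<u_0<0$. Thus $p\le\langle\max(\Delta_+,0)\rangle=\frac12\langle|\Delta_+|\rangle$.

*Step 4: positivity.* On the given great circle both Melnikov functions change sign. Choose $z_0$ and $z_*$ on it with $\Delta_+(z_0)>0>\Delta_-(z_*)$.

As $u_1\downarrow0$, the point $z_1=T^{\vartheta(u_1)}z_0$ winds around the circle infinitely often. For every $\tau$ there is therefore a value

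$$0<u_1<\min\{\Delta_+(z_0),-\Delta_-(z_*)\}$$

with $z_1=z_*$. This orbit has $u_0<0$, $u_1>0$ and $u_2<0$. These conditions are open in $(u_0,z_0)\in\mathbb R\times Z$, so $p(\tau)>0$. Continuity and periodicity give $\min P>0$. ∎

### 5.1. Models I and II

Take $\alpha>r_0$ in Model I or $0<\Lambda<\Lambda_*$ in Model II. This covers the case $\alpha=2$ and all three cases $\Lambda=10^{-3},10^{-2},10^{-1}$ imaged in S22.

Add to $\Phi$ the quadrupole $\varepsilon\varphi(y)P_2(\cos\theta)$, with $\varphi$ even and supported in the slab. Define

$$\hat\chi(y)=\int_0^y\frac{R\,dy}{\rho\sqrt{\rho^2-R^2}},\qquad\mathcal I=\frac1R\int\frac{\rho\,\varphi\cos2\hat\chi}{\sqrt{\rho^2-R^2}}\,dy.$$

On a great circle of inclination $i$, with $\chi$ measured from the node, $P_2=\text{const}-\frac34\sin^2i\,\cos2\chi$. Since $h_1=-2\varphi P_2h_0$, Eq. (24) gives

$$\Delta_\pm=-\tfrac32\,\mathcal I\sin^2i\,\sin2\chi,\qquad\langle|\Delta_+|\rangle=\frac2\pi|\mathcal I|.$$

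The amplitude $D=\frac32|\mathcal I|\sin^2i$ has mean $|\mathcal I|$.

We bound the average $\bar P$ of $P$ over one period by counting only the rays returned after one reflection. After averaging over $\tau$, the point $z_1$ is uniform on the circle and independent of $z_0$. Each of the conditions $u_1<\Delta_+(z_0)$ and $u_1<-\Delta_-(z_1)$ then has probability $\pi^{-1}\arccos(u_1/D)$. Using $\int_0^1\arccos^2x\,dx=\pi-2$, we obtain

$$\frac{2(\pi-2)}{\pi^2}\,|\mathcal I|\ \le\ \bar P\ \le\ \frac2\pi\,|\mathcal I|. \tag{31}$$

Averaged over a period in $\ln\varepsilon$, the leading coefficient of the lost fraction thus lies between $0.23|\mathcal I|$ and $0.64|\mathcal I|$. We have $\mathcal I>0$, and hence $\min P>0$, for every non-zero $\varphi\ge0$ supported where $|\hat\chi|<\pi/4$.

## 6. Concluding remarks

Without symmetry, the spherical rule "shadow area equals a quarter of the least optical area" becomes the inequality (10). We have determined the mean shadow area in three situations.

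- When the throat satisfies the convexity condition, equality holds. Equations (12) and (13) then extend the one-parameter laws (1) to exact formulae containing a free function on the sphere.
- When one photon sphere is deformed, the gap in (10) is quadratic and is given by (15). For the mean area, this supplies the non-spherical extension proposed by Vertogradov et al. (2026), and it includes rotation.
- When a transparent wormhole has twin photon spheres, a hidden deformation satisfying the condition of Theorem 3 opens a gap at first order. This happens even if the deformation has zero angular mean and the two sides are mirror images. The effect is absent for an opaque throat.

The results concern the geometric shadow averaged over viewing directions. They do not give its outline from a single direction or the brightness of an accretion flow, and they assume that $\mathcal D$ contains no ergoregion. Theorem 3 is restricted to deformations between the photon spheres, and we have not determined when $P$ is non-constant.
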